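# Cells of fully commutative elements and cells of **a**-value 2 in arbitrary Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in every Coxeter group of finite rank, Lusztig's **a**-value of a fully commutative element is the width of its heap. This answers a question of Green and Xu. We parametrize all one-sided Kazhdan–Lusztig cells that contain a fully commutative element and find their distinguished involutions. We then determine all cells of **a**-value 2, without the **a**(2)-finiteness hypothesis of Green and Xu. An irreducible Coxeter group has at most one two-sided cell of **a**-value 2, unless it has type $D_n$, $\tilde B_n$ or $\tilde D_n$.

## 1. Introduction

### Notation

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $\Gamma$ be its Coxeter graph. Generators $s,t$ are *adjacent* if $m(s,t)\ge3$. The edge is *simple* if $m(s,t)=3$ and *heavy* otherwise. If $B\subseteq S$ consists of pairwise non-adjacent generators, we call it *independent* and write $w_B$ for their product.

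We write $x\cdot y$ for a product in which lengths add, and call $x$ a *prefix* of $x\cdot y$. The descent sets of $w$ are $\mathcal L(w)$ and $\mathcal R(w)$.

Cells and the function $\mathbf a$ are taken with equal parameters. Put $W_n=\{w:\mathbf a(w)=n\}$. The right cell of $w$ is $R_w$. The left cells are the sets $R_w^{-1}$, so we state results for right cells only.

An element $w$ is *fully commutative* (FC) if its reduced words are related by commutations. It then has a heap $H(w)$, a labelled poset recalled in §2. Its *width* $\operatorname{wd}(w)$ is the largest size of an antichain in $H(w)$.

### Previous results

* Shi [Sh2] proved $\mathbf a(w)=\operatorname{wd}(w)$ for FC elements of Weyl and affine Weyl groups, and described the associated distinguished involutions. For finite and affine Coxeter groups, he proved that a one-sided cell containing an FC element has a least element in the weak order [Sh3]. Cells of **a**-value 2 in affine Weyl groups were known earlier; see the introduction of [Sh1].
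* Green and Xu [GX1] extended $\mathbf a=\operatorname{wd}$ to star reducible groups. They ask whether it holds in all Coxeter groups in [GX1, §7] and [GX2, §3.1].
* In [GX2], Green and Xu treat the irreducible groups with $W_2$ finite. They parametrize the right cells in $W_2$ by "stubs", find the two-sided cells, factor the elements of $W_2$, and count the cells. They show that their parametrization fails without finiteness, already in $\tilde C_2$.
* Xie [X] described the cells when $\Gamma$ is complete, and treated right-angled groups by the same method. We claim no novelty for these two classes.

### New results

**Theorem A.** *In every Coxeter system of finite rank, $\mathbf a(w)=\operatorname{wd}(w)$ for every FC element $w$.*

Call an FC element $x$ *primitive* if the maximal elements of $H(x)$ form its only antichain of maximum size.

**Theorem B.** *Let $(W,S)$ be any Coxeter system of finite rank.*

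1. *The map $x\mapsto R_x$ is a bijection from the primitive elements to the right cells that contain an FC element. If $w$ is FC, then among the ideals of $H(w)$ generated by antichains of maximum size there is a smallest one. It is the heap of the primitive element of $R_w$.*
2. *Let $x=u\cdot w_B$ be primitive, where $B=\mathcal R(x)$. Then*
$$R_x=\{y\in W:\ x\text{ is a prefix of }y,\ \mathbf a(y)=|B|\}=u\cdot R_{w_B}.$$
*The distinguished involution of $R_x$ is the FC element $u\cdot w_B\cdot u^{-1}$.*
3. *If $x'=u'\cdot w_{B'}$ is also primitive, where $B'=\mathcal R(x')$, then*
$$R_x\cap R_{x'}^{-1}=u\cdot\bigl(R_{w_B}\cap R_{w_{B'}}^{-1}\bigr)\cdot u'^{-1}.$$

The cells in Theorem B may also contain elements that are not FC. The theorem extends the parametrization and weak order description of [GX2, Theorem 1.1(1)], and the factorization of [GX2, Theorem 1.2(1)], to all groups and all **a**-values.

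For **a**-value 2, everything can be read from $\Gamma$. We use the following terms.

* A word in $S$ is *rigid* if consecutive letters are adjacent and it has no alternating factor $sts\cdots$ of length $m(s,t)\ge 3$. Every non-backtracking walk in $\Gamma$ is rigid.
* A *pair* is an independent set of size 2.
* A *fork* $(A,c)$ consists of a pair $A$ and a word $c$, possibly empty, such that $sc$ is rigid for both $s\in A$.

Let $\approx$ be the equivalence relation on pairs generated by two moves.

* **Slide:** $\{s,t\}\approx\{s,t'\}$ if both are pairs and $t,t'$ are adjacent.
* **Bridge:** $A\approx B$ if there is a word $c$, possibly empty, such that $sct$ is rigid for all $s\in A$ and $t\in B$. We then write $A[c]B$.

**Theorem C.** *Let $(W,S)$ be any Coxeter system of finite rank.*

1. *$W_2$ is the set of FC elements of width 2.*
2. *The right cells in $W_2$ correspond bijectively to the forks. The cell of $(A,c_1\cdots c_k)$ consists of the FC elements of width 2 with prefix $c_k\cdots c_1w_A$.*
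3. *The cells of two forks $(A,c)$ and $(B,c')$ lie in the same two-sided cell if and only if $A\approx B$.*

In particular, $W_2$ is empty exactly when $\Gamma$ is complete.

**Theorem D.** *Let $\Gamma$ be connected and not complete. Then $W_2$ is a single two-sided cell, with the following exceptions.*

* *In types $D_4$ and $\tilde D_4$ it consists of three two-sided cells.*
* *In types $D_n$ $(n\ge5)$, $\tilde D_n$ $(n\ge5)$ and $\tilde B_n$ $(n\ge3)$ it consists of two.*

**Theorem E.** *Let $\Gamma$ be connected and not complete, and put $N=|S|$. The number of right cells in $W_2$ is finite exactly in the following cases.*

1. *In type $\tilde A_{N-1}$ it is $\binom N2$. In type $\tilde C_{N-1}$ it is $\binom N2+1$.*
2. *If $\Gamma$ is a tree with no edge of infinite weight and at most one heavy edge $\{p,q\}$, it is*
$$\binom N2-1+\sum_{s\in S}\binom{d_s-1}{2}M_s+(d_p-1)(M_q-N)+(d_q-1)(M_p-N),$$
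*where $d_s$ is the degree of $s$. If there is no heavy edge, then $M_s=N$ and the last two terms are omitted. Otherwise*
$$M_s=\lfloor m/2\rfloor\,\alpha_s+\lfloor (m-1)/2\rfloor\,(N-\alpha_s),$$
*where $m=m(p,q)$ and $\alpha_s$ is the number of vertices on the same side of the heavy edge as $s$.*

The main difficulty is the upper bound $\mathbf a\le\operatorname{wd}$, because a general FC element cannot be reduced to a commuting product by star operations. We instead glue a heap to its mirror image along its maximal elements. A degree comparison in the Hecke algebra then gives the bound.

## 2. Results used

### The asymptotic ring

We follow [L]. The Hecke algebra $\mathcal H$ over $\mathbb Z[v^{\pm1}]$ has standard basis $(T_w)$, with $T_s^2=1+(v-v^{-1})T_s$. Its Kazhdan–Lusztig basis satisfies
$$C_w\in T_w+\sum_{y<w}v^{-1}\mathbb Z[v^{-1}]\,T_y .$$
Write $C_xC_y=\sum_z h_{x,y,z}C_z$. Then $\mathbf a(z)=\max_{x,y}\deg h_{x,y,z}$. The ring $J$ has $\mathbb Z$-basis $(t_w)$, and the coefficient of $t_z$ in $t_xt_y$ is the coefficient of $v^{\mathbf a(z)}$ in $h_{x,y,z}$.

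Chen and Hu [CH] proved that, for finite $S$, the structure constants of the basis $(T_w)$ have bounded degree. This boundedness was a standing assumption in [GX2]. Elias and Williamson [EW] proved that the Kazhdan–Lusztig polynomials and the $h_{x,y,z}$ have nonnegative coefficients. By [L, Chapter 15], these two theorems imply Lusztig's properties P1–P15.

We use the following standard facts, and their mirror images under $w\mapsto w^{-1}$.

* **(K1)** The span $\mathcal H_{\ge n}$ of the $C_w$ with $\mathbf a(w)\ge n$ is a two-sided ideal. In particular, $\mathbf a$ is constant on two-sided cells, and $\mathbf a(y\cdot x\cdot y')\ge\mathbf a(x)$. If $x$ is a prefix of $y$ and $\mathbf a(x)=\mathbf a(y)$, then $x\sim_Ry$. If $x\sim_Ry$, then $\mathcal L(x)=\mathcal L(y)$. Also $x\sim_{LR}x^{-1}$. [L, Chapter 8, P4, P10, P14]
* **(K2)** The longest element of a finite standard parabolic subgroup has **a**-value equal to its length. [L, 13.8, P12]
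* **(K3)** $J$ is associative, with nonnegative structure constants. If $t_z$ occurs in $t_xt_y$, then $y\sim_Rx^{-1}$, $z\sim_Rx$ and $z\sim_Ly$. [L, 18.3, P8]
* **(K4)** Each right cell $R$ contains a unique distinguished involution $d$. For $x\in R$ we have $t_dt_x=t_x$, and $t_d$ occurs in $t_xt_{x^{-1}}$. [L, P2, P5–P7, P13]
* **(K5)** $x\sim_{LR}y$ if and only if $R_x\cap R_y^{-1}\neq\emptyset$. [L, 18.4]
* **(K6)** If $s\in\mathcal R(x)$ and $t\in\mathcal R(xs)\setminus\mathcal R(x)$, then $C_{xs}$ occurs in $C_xC_t$. [L, 6.6]

We record two consequences. First,
$$t_xt_z\ne0\quad\text{whenever } z\sim_Rx^{-1}. \tag{1}$$
Indeed, $t_z$ occurs in $t_{x^{-1}}t_xt_z$ by (K4) and nonnegativity.

Second, let $J_n$ be the span of the $t_w$ with $w\in W_n$. By (K3) it is an ideal, and $t_xJ_n=0$ if $x\notin W_n$. The left action of $J_n$ on itself is faithful: for $j\in J_n$ we have $j\sum_d t_d=j$, where $d$ runs over the distinguished involutions of the left cells meeting the support of $j$.

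### Heaps

The heap of a word $s_1\cdots s_r$ is the set of positions $\{1,\dots,r\}$, with $i$ labelled by $s_i$. Its order is generated by putting $i$ below $j$ whenever $i$ comes earlier and $s_i,s_j$ are equal or adjacent. In particular, the two labels in a covering relation are equal or adjacent.

For FC $w$, the heap $H(w)$ is the heap of any reduced word. Its linear extensions give the reduced words of $w$. Its ideals, ordered by inclusion, correspond to the prefixes of $w$ in the prefix order. Its minimal and maximal elements are labelled by $\mathcal L(w)$ and $\mathcal R(w)$. An antichain with label set $B$ gives a factorization $w=y\cdot w_B\cdot y'$. These facts are in [St], as is the following.

**Stembridge's criterion** [St, Proposition 3.3]. *A word is a reduced word of an FC element if and only if its heap has*

* *no covering relation between equal labels, and*
* *no convex chain of size $m(s,t)\ge3$ whose labels alternate between $s$ and $t$.*

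## 3. Gluing and doubling

The first lemma is a standard leading-term computation; compare [L, 13.5] and [X, §3].

Fix $n\ge0$. The left $\mathcal H$-module $\mathcal H_{\ge n}/\mathcal H_{\ge n+1}$ has as a basis the images $[z]$ of the $C_z$ with $z\in W_n$. Let $\Lambda_n$ be their $\mathbb Z[v^{-1}]$-span. Identify $\Lambda_n/v^{-1}\Lambda_n$ with $J_n$ by $[z]\mapsto t_z$.

**Lemma 1.** *For every $x\in W$, the operator $v^{-n}T_x$ preserves $\Lambda_n$ and induces left multiplication by $t_x$ on $J_n$.*

*Proof.* For $v^{-n}C_x$ this holds by the definitions of $\mathbf a$ and $J$. Inverting the unitriangular change of basis gives $T_x\in C_x+\sum_{y<x}v^{-1}\mathbb Z[v^{-1}]C_y$, and the lemma follows. ∎

**Lemma 2 (gluing).** *Let $B$ be independent, and let $x=u\cdot w_B$ satisfy $\mathbf a(xs)<\mathbf a(x)$ for all $s\in B$. Suppose that $z\sim_Rx^{-1}$ and $\ell(uz)=\ell(u)+\ell(z)$. Then*
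$$\mathbf a(x)=|B|\qquad\text{and}\qquad t_xt_z=t_{uz}.$$

*Proof.* Put $n=\mathbf a(x)$ and $k=|B|$. By (K1) and (K2), $k\le n$. Since $B\subseteq\mathcal R(x)=\mathcal L(z)$, we can write $z=w_B\cdot y$.

The elements $T_s$ with $s\in B$ commute and satisfy $(v-v^{-1})T_s=T_s^2-1$. Hence
$$(v-v^{-1})^k\,T_{w_B}=\sum_{E\subseteq B}(-1)^{k-|E|}\,T_{w_E}^2 .$$
Multiply by $v^{-2n}T_u$ on the left and by $T_y$ on the right. Lengths add in $uz$, in $uw_E$ and in $w_Ey$, so
$$v^{k-n}(1-v^{-2})^k\,\bigl(v^{-n}T_{uz}\bigr)=\sum_{E\subseteq B}(-1)^{k-|E|}\bigl(v^{-n}T_{uw_E}\bigr)\bigl(v^{-n}T_{w_Ey}\bigr). \tag{2}$$

By Lemma 1, both sides preserve $\Lambda_n$. We compare the operators they induce on $J_n$.

If $E\ne B$, then $uw_E$ is a prefix of $xs$ for any $s\in B\setminus E$. So $\mathbf a(uw_E)<n$, and this term induces zero. The right side therefore induces multiplication by $t_xt_z\in J_n$. This operator is nonzero, by (1) and faithfulness.

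The left side induces zero if $k<n$. Hence $k=n$, and the left side induces multiplication by $t_{uz}$. Since this operator is nonzero, $t_{uz}\in J_n$. Faithfulness now gives $t_{uz}=t_xt_z$. ∎

For FC elements, the next lemma supplies the length hypothesis with $z=x^{-1}$.

**Lemma 3 (doubling).** *Let $x$ be FC, with $\mathbf a(xs)<\mathbf a(x)$ for all $s\in B:=\mathcal R(x)$. Write $x=u\cdot w_B$. Then $uw_Bu^{-1}$ is FC and has length $2\ell(u)+|B|$.*

*Proof.* We first show:

(∗) *An element of $H(x)$ that is covered by a maximal element is covered by at least two elements.*

Suppose instead that $i$ is covered only by the maximal element $j$. Let $t$ and $s$ be the labels of $i$ and $j$; they are adjacent. Then $s\in\mathcal R(x)$ and $t\in\mathcal R(xs)$. Also $t\notin\mathcal R(x)$, because $\mathcal R(x)$ is independent. By (K6) and (K1), $\mathbf a(xs)\ge\mathbf a(x)$. This contradiction proves (∗).

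Now form the word consisting of a reduced word of $u$, then the letters of $B$, then the word of $u$ reversed. Write its heap as $P=P^-\sqcup Q\sqcup P^+$, according to these three blocks. Then:

* $P^-\cup Q$ is an ideal, isomorphic to $H(x)$, whose set of maximal elements is $Q$;
* $Q\cup P^+$ is a filter, isomorphic to $H(x^{-1})$;
* reflection gives a label-preserving, order-reversing involution $i\mapsto\bar i$ that exchanges $P^-$ with $P^+$ and fixes $Q$ pointwise.

So for each $i\in P^-$ there is $q\in Q$ with $i<q<\bar i$.

*No element of $P^+$ covers an element of $P^-$.* Suppose $\bar j$ covers $i$, where $i,j\in P^-$. The labels of $i$ and $j$ are equal or adjacent, so $i$ and $j$ are comparable. Let $h$ be the larger. Then $i\le h<q<\bar h\le\bar j$ for some $q\in Q$, a contradiction.

Thus every covering relation lies in one of the two halves $P^-\cup Q$ and $Q\cup P^+$. Both are heaps of FC elements, so no covering relation has equal labels.

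Suppose $K$ is a convex alternating chain forbidden by Stembridge's criterion. It lies in neither half, so it meets both $P^-$ and $P^+$. Consecutive elements of $K$ form covering relations, and $Q$ is an antichain. So $K$ has three consecutive elements $i<q<\bar j$ with $i,j\in P^-$ and $q\in Q$.

The elements $i$ and $j$ have the same label, so they are comparable. Both are covered by $q$, so $i=j$. By (∗), $i$ is covered by some $h\ne q$ in $P^-\cup Q$. Then $i<h\le\bar h<\bar i$, and convexity puts $h$ in $K$. But $q$ is the only element of $K$ strictly between $i$ and $\bar i$. This is a contradiction.

Stembridge's criterion now proves the lemma. ∎

**Proposition 4.** *Under the hypotheses of Lemma 3, $\mathbf a(x)=|B|$. The distinguished involution of $R_x$ is $d=u\cdot w_B\cdot u^{-1}$, and $t_xt_{x^{-1}}=t_d$.*

*Proof.* By Lemma 3, Lemma 2 applies with $z=x^{-1}$. It gives $\mathbf a(x)=|B|$ and $t_xt_{x^{-1}}=t_d$. By (K4), $d$ is the distinguished involution of $R_x$. ∎

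## 4. Proofs of Theorems A and B

**Proof of Theorem A.** An antichain of maximum size gives $w=y\cdot w_B\cdot y'$ with $|B|=\operatorname{wd}(w)$. So $\mathbf a(w)\ge\operatorname{wd}(w)$ by (K1) and (K2).

Conversely, let $x$ be a shortest prefix of $w$ with $\mathbf a(x)=\mathbf a(w)$. Then $x$ is FC, and $\mathbf a(xs)<\mathbf a(x)$ for all $s\in\mathcal R(x)$. By Proposition 4,
$$\mathbf a(w)=|\mathcal R(x)|\le\operatorname{wd}(x)\le\operatorname{wd}(w).\qquad∎$$

**Proof of Theorem B.** The maximal elements of a finite poset form an antichain that cannot be enlarged. So an FC element $x$ is primitive exactly when every antichain of maximum size contains every maximal element. This says that $\operatorname{wd}(xs)<\operatorname{wd}(x)$ for all $s\in\mathcal R(x)$. By Theorem A, the primitive elements are therefore exactly those satisfying the hypotheses of Lemma 3.

*Part 2.* The statement on distinguished involutions follows from Lemma 3 and Proposition 4.

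Since $w_B$ is a prefix of $x^{-1}$ with the same **a**-value, $R_{x^{-1}}=R_{w_B}$. We claim that for every $z\in R_{w_B}$,
$$\ell(uz)=\ell(u)+\ell(z),\qquad t_xt_z=t_{uz},\qquad uz\sim_Rx,\qquad uz\sim_Lz. \tag{3}$$
By Lemma 2 and (K3), the first assertion implies the other three. We prove it by induction on $\ell(u)$, the case $u=1$ being clear.

Write $u=s\cdot u_1$ with $s\in S$, and put $x_1=u_1\cdot w_B$. The heap of $x_1$ is obtained from $H(x)$ by deleting a minimal element outside its unique antichain of maximum size. So $x_1$ is primitive, with $\mathcal R(x_1)=B$.

By induction, lengths add in $u_1z$, and $u_1z\sim_Rx_1$. Hence $\mathcal L(u_1z)=\mathcal L(x_1)$. This set does not contain $s$, so $\ell(uz)=1+\ell(u_1z)$. This proves (3), and in particular $u\cdot R_{w_B}\subseteq R_x$.

Conversely, let $y\in R_x$. By (K4) and Proposition 4,
$$t_y=t_dt_y=t_x\,(t_{x^{-1}}t_y).$$
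By (K3), $t_{x^{-1}}t_y$ is a combination of elements $t_z$ with $z\in R_{w_B}$. By (3), $t_y$ is then a combination of the $t_{uz}$. So $y\in u\cdot R_{w_B}$.

Every $z\in R_{w_B}$ has $\mathcal L(z)=B$, and so has prefix $w_B$. Thus every element of $R_x$ has prefix $x$ and **a**-value $|B|$. Conversely, an element with these two properties lies in $R_x$ by (K1).

*Part 3.* By (3) and part 2, the map $z\mapsto uz$ is a bijection $R_{w_B}\to R_x$ that preserves left cells and adds $\ell(u)$ to lengths. By symmetry, $z\mapsto zu'^{-1}$ is a bijection $R_{w_{B'}}^{-1}\to R_{x'}^{-1}$ that preserves right cells and adds $\ell(u')$. Applying one after the other proves part 3.

*Part 1.* By part 2, a primitive element is the unique shortest element of its right cell. This gives injectivity.

Let $w$ be FC. A shortest prefix $x$ of $w$ with $\mathbf a(x)=\mathbf a(w)$ is primitive and lies in $R_w$. This gives surjectivity.

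The ideal of $H(w)$ corresponding to $x$ is generated by an antichain of size $\operatorname{wd}(w)$. Any antichain of that size generates an ideal corresponding to a prefix $y$ of $w$, and $\mathbf a(y)=\mathbf a(w)$ by Theorem A. So $y\in R_x$, and $x$ is a prefix of $y$. ∎

**Corollary 5.**

1. *A right cell containing an FC element is connected under right multiplication by generators.*
2. *A two-sided cell that contains an FC element, or has **a**-value at most 3, meets a finite standard parabolic subgroup. In particular, there are finitely many such cells.*

*Proof.* If $x$ is primitive and $y\in R_x$, the whole weak order interval from $x$ to $y$ lies in $R_x$ by (K1). This proves part 1.

A primitive element $u\cdot w_B$ is in the left cell of $w_B$, by (3). This proves part 2 for cells containing an FC element.

A non-FC element has the form $w=y\cdot w_0\cdot y'$, where $w_0$ is the longest element of a finite dihedral standard parabolic subgroup and $\ell(w_0)\ge3$. Hence
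$$\mathbf a(w)\ge3\quad\text{for every non-FC element }w. \tag{4}$$
If equality holds, then $w\sim_Ryw_0\sim_Lw_0$ by (K1). ∎

## 5. Proof of Theorem C

Part 1 follows from Theorem A and (4).

For the other parts we use the following observation. Let $A,B$ be pairs and let $c=c_1\cdots c_k$ be a word. Say that the heap of $w_Acw_B$ is *layered* if it is the ordinal sum of the antichains $A,\{c_1\},\dots,\{c_k\},B$. This means that each element lies below all elements of later levels.

(†) *The word $w_Acw_B$ is a reduced word of an FC element with layered heap if and only if $A[c]B$. Likewise, $w_Ac$ is a reduced word of an FC element with layered heap if and only if $(A,c)$ is a fork.*

Indeed, if labels in consecutive levels are adjacent, then the heap is layered. In a layered heap, the covering relations are the relations between consecutive levels. The convex chains are the factors of the words $sct$ with $s\in A$ and $t\in B$, or of the words $sc$ in the second case. So (†) follows from Stembridge's criterion.

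*Part 2.* An FC element of width 2 is primitive exactly when its heap is a chain, possibly empty, lying below two maximal elements. By (†) applied to the inverse, these elements are the $c_k\cdots c_1w_A$ with $(A,c_1\cdots c_k)$ a fork. The heap determines the fork. Now apply Theorem B.

*Part 3.* By (3), $c_k\cdots c_1w_A\sim_Lw_A$. So we must show that $w_A\sim_{LR}w_B$ if and only if $A\approx B$. By (K5) and (K1), $w_A\sim_{LR}w_B$ holds exactly when there is an element
$$z\in W_2\quad\text{with}\quad\mathcal L(z)=A,\quad\mathcal R(z)=B. \tag{5}$$

For a slide $\{s,t\}\approx\{s,t'\}$, take $z=stt'$. For a bridge $A[c]B$, take $z=w_Acw_B$. Both are FC of width 2 and satisfy (5). So $A\approx B$ implies $w_A\sim_{LR}w_B$.

Conversely, let $z$ satisfy (5). We show $A\approx B$ by induction on $\ell(z)$. Let $X_0$ and $X_1$ be the sets of minimal and maximal elements of $H(z)$.

Suppose $H(z)$ has a two-element antichain $X\ne X_0,X_1$, with label set $E$. Every element is comparable to an element of $X$. So the ideal generated by $X$ has minimal elements $X_0$ and maximal elements $X$. Similarly, the filter generated by $X$ has minimal elements $X$ and maximal elements $X_1$. Both are heaps of shorter FC elements of width 2. By induction, $A\approx E\approx B$.

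Otherwise $X_0$ and $X_1$ are the only two-element antichains, and there are three cases.

* If $X_0=X_1$, then $A=B$.
* If $X_0\cap X_1=\{i\}$, then $i$ is incomparable to every other element. So there are exactly two other elements, and one covers the other. Thus $A$ and $B$ differ by a slide.
* If $X_0\cap X_1=\emptyset$, then the heap is layered. By (†), $A$ and $B$ are joined by a bridge. ∎

## 6. Proof of Theorem D

By Theorem C, we must count the $\approx$-classes of pairs.

All pairs lying on a given induced path of $\Gamma$ are equivalent: slide the two vertices outwards to the ends of the path.

A *claw* $(x;t_1,t_2,t_3)$ is a vertex $x$ with three pairwise non-adjacent neighbours $t_1,t_2,t_3$. Let $P_i=\{t_1,t_2,t_3\}\setminus\{t_i\}$. Call the claw *bad* if $P_1,P_2,P_3$ are not all equivalent. A *simple leaf* is a vertex of degree 1 whose edge is simple.

**Step 1. If there is no bad claw, then there is only one class.**

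First consider pairs $\{s,t\}$ and $\{s,t'\}$. Slide $t$ and $t'$ along shortest paths towards $s$. We may then assume that $s,t$ have a common neighbour $x$, and that $s,t'$ have a common neighbour $x'$.

If $t$ and $t'$ are equal or adjacent, we are done. So assume $\{s,t,t'\}$ is independent of size 3. If $x$ is adjacent to $t'$, or $x'$ to $t$, then both pairs belong to one claw and are equivalent. Otherwise we have the slides
$$\{s,t\}\approx\{x',t\}\approx\{t',t\}\approx\{t',x\}\approx\{t',s\}.$$

Now let $A$ and $B$ be disjoint pairs. Either some pair meets both, or every element of $A$ is adjacent to every element of $B$. In the latter case the empty word is a bridge. So $A\approx B$.

**Step 2. In any claw:**

(i) *If $x$ and some $t_i$ have a common neighbour, then the claw is not bad.*

(ii) *If $t_i$ is not a simple leaf, then the two pairs of the claw containing $t_i$ are equivalent.*

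Take $i=1$. If $z$ is adjacent to $x$ and $t_1$, then $P_1[x\,t_1\,z\,x]P_j$ for every $j$, since all the words involved are non-backtracking. This proves (i).

For (ii), if the edge $\{x,t_1\}$ is heavy, then $P_2[x]P_3$. Otherwise $t_1$ has a neighbour $z\ne x$. By (i), we may assume that $\{x,z\}$ is a pair.

Let $j\in\{2,3\}$. If $z$ is adjacent to $t_j$, the empty word is a bridge from $\{t_1,t_j\}$ to $\{x,z\}$. If not, we have the slides $\{t_1,t_j\}\approx\{z,t_j\}\approx\{z,x\}$. So both pairs containing $t_1$ are equivalent to $\{x,z\}$, which proves (ii).

By (ii), in a bad claw at least two of the $t_i$ are simple leaves.

**Step 3. If a bad claw has $\deg x\ge4$, then $\Gamma$ has type $\tilde D_4$.**

Let $t_4$ be a fourth neighbour of $x$. By (i), it is adjacent to none of $t_1,t_2,t_3$. So $P_i[x]\{t_i,t_4\}$ for $i\le3$.

If $x$ had a fifth neighbour $t_5$, then for distinct $i,j\le3$ we would have
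$$P_i\,[x]\,\{t_i,t_4\}\,[x]\,\{t_j,t_5\}\,[x]\,P_j .$$
This is impossible, so $\deg x=4$.

Each pair in $\{t_1,\dots,t_4\}$ is bridged to its complement. If some $t_i$ were not a simple leaf, then by (ii) the three pairs containing it would be equivalent, and hence so would all six. So all four are simple leaves.

**Step 4. If a bad claw has $\deg x=3$, then $\Gamma$ has type $D_n$ $(n\ge4)$, $\tilde B_n$ $(n\ge3)$ or $\tilde D_n$ $(n\ge5)$.**

Say $t_1,t_2$ are simple leaves. Exchanging them is an automorphism of $\Gamma$. So $P_3\approx P_2$ would imply $P_3\approx P_1$. Hence $P_3\not\approx P_2$, and therefore:

(‡) *$P_3=\{t_1,t_2\}$ is not equivalent to any pair on an induced path beginning $t_1,x,t_3$.*

Put $x_{-1}=t_1$, $x_0=x$ and $x_1=t_3$. Continue this walk without backtracking as long as the last edge is simple and the last vertex has degree 2. No vertex repeats, so the walk stops, say at $x_{k+1}$ with $k\ge0$.

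Put $p=x_k$, $q=x_{k+1}$ and $c=x_0\cdots x_k$. The edge $\{p,q\}$ is the only edge leaving $\{t_1,t_2,x_0,\dots,x_k\}$. So $t_1,x_0,\dots,x_k,q$ is an induced path, and it stays induced when extended by any neighbour $r\ne p$ of $q$. There are three cases.

*Case $\deg q=1$.* If $m(p,q)\ge5$, then $P_3[c\,q\,p]\{x_{k-1},q\}$, contrary to (‡). So $m(p,q)$ is 3 or 4, and $\Gamma$ has type $D_n$ or $\tilde B_n$.

*Case $\deg q\ge2$, with $\{p,q\}$ heavy.* For a neighbour $r\ne p$ of $q$ we have $P_3[c\,q]\{p,r\}$, contrary to (‡).

*Case $\deg q\ge3$, with $\{p,q\}$ simple.* Let $r,r'\ne p$ be distinct neighbours of $q$. If they were adjacent, then $P_3[c\,q\,r\,r'\,q]\{p,r\}$, contrary to (‡). So $\{r,r'\}$ is a pair, and $P_3[c\,q]\{r,r'\}$.

By (‡), $\{r,r'\}\not\approx\{p,r\}$, so the claw $(q;p,r,r')$ is bad. Since $p$ is not a leaf, $r$ and $r'$ are simple leaves. Since $\tilde D_4$ has no vertex of degree 3, Step 3 gives $\deg q=3$. Thus $\Gamma$ has type $\tilde D_n$ with $n\ge5$.

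**Step 5. The exceptional graphs.**

In $D_4$ and $\tilde D_4$ there are no slides. The only possible bridge word is the central vertex, and it joins exactly the disjoint pairs. This gives three classes in each case.

In the remaining types, call a pair a *twin* if it consists of two simple leaves with a common neighbour. There is one twin in $D_n$ and in $\tilde B_n$. There are two in $\tilde D_n$, and they are bridged. A twin admits no slide.

Use the notation of Step 4 for a twin $\{t_1,t_2\}$. A nonempty word that is rigid after both $t_1$ and $t_2$ must start along $x_0,x_1,\dots,q$. Beyond that:

* in $D_n$ it cannot continue;
* in $\tilde D_n$ it can only continue to $r$ or $r'$, and then stop;
* in $\tilde B_n$ it can only turn at $q$, run back to $x_0$, continue to $t_1$ or $t_2$, and then stop.

A bridge word must have two different continuations. So a bridge that starts at a twin ends at a twin, and the twins form one class.

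In $D_n$ and $\tilde B_n$, every other pair lies on one of the paths $\Gamma-t_1$ and $\Gamma-t_2$. Moreover $\{t_1,t_3\}\approx\{t_2,t_3\}$ by Step 2(ii). So the other pairs form one class.

In $\tilde D_n$, every non-twin pair is a non-twin pair of $\Gamma-r$ or $\Gamma-r'$. Both graphs have type $D_n$, so the pair is equivalent to $\{t_1,t_3\}$. Thus there are exactly two classes in each of these types. ∎

## 7. Proof of Theorem E

By Theorem C, we must count forks. Note that $N\ge3$.

**Types $\tilde A$ and $\tilde C$.** In $\tilde A_{N-1}$ there are $\binom N2-N$ forks with empty word, $N$ with a one-letter word, and no others.

In $\tilde C_{N-1}$ there are $\binom{N-1}2$, $N-2$ and $2$ forks with words of length $0$, $1$ and $2$ respectively, and no others. This gives the stated totals.

**Trees as in case 2.** A rigid word can backtrack only along the heavy edge, so its crossings of that edge are consecutive. It is determined by its first letter, its last letter, and the number $j\in\{0,\dots,m-2\}$ of crossings. The only constraint is that $j$ is even exactly when the two letters lie on the same side. Hence $M_s$ is the number of rigid words beginning with $s$. This is also true when there is no heavy edge.

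For adjacent $s,t$, let $M_{st}$ count the rigid words beginning with $st$. Then $M_s=1+\sum_tM_{st}$.

There are $\binom N2-(N-1)$ forks with empty word. Every other fork has the form $(\{t,t'\},c)$, where $c$ begins with a common neighbour $s$ of $t$ and $t'$. If both edges $\{s,t\}$ and $\{s,t'\}$ are simple, the number of choices for $c$ is
$$M_s-M_{st}-M_{st'}. \tag{6}$$
The sum of (6) over all pairs of neighbours of $s$ is
$$\binom{d_s}2M_s-(d_s-1)(M_s-1)=\binom{d_s-1}2M_s+(d_s-1).$$
Also $\sum_s(d_s-1)=N-2$. Together these give the formula without its last two terms.

It remains to correct (6) at the heavy edge. If $s=p$ and $t'=q$, the true number of choices is $M_{qp}-M_{pt}$. Since $M_p-M_{pq}=\alpha_p$ and $M_q-M_{qp}=\alpha_q$, this exceeds (6) by
$$M_{qp}+M_{pq}-M_p=M_q-\alpha_q-\alpha_p=M_q-N.$$
There are $d_p-1$ choices of $t$. The case $s=q$ is symmetric, and the formula follows.

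**All other graphs.** It suffices to find a pair $\{t,t'\}$ and an infinite word $c$ such that $tc$ and $t'c$ are rigid.

Suppose $\Gamma$ contains a triangle, and let $K$ be a maximal clique containing it. Since $\Gamma$ is connected and not complete, some $t\notin K$ is adjacent to some $s\in K$. By maximality, some $t'\in K$ is not adjacent to $t$. Choose $e\in K\setminus\{s,t'\}$ and take $c=s\,e\,t'\,s\,e\,t'\cdots$.

Now suppose $\Gamma$ has no triangle. Choose a doubly infinite rigid word as follows.

* If some edge has infinite weight, alternate along it.
* Otherwise, if $\Gamma$ has a cycle, go round a shortest cycle.
* Otherwise $\Gamma$ is a tree with at least two heavy edges. Choose two at minimal distance, and go back and forth along the shortest path containing both.

If this word omits a vertex, then some omitted vertex $t$ is adjacent to a letter $s$ of the word. Let $c$ be the part of the word starting at an occurrence of $s$, and let $t'$ be the preceding letter. Then $\{t,t'\}$ is a pair, since there is no triangle, and both $tc$ and $t'c$ are rigid.

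If the word uses every vertex, then one of the following holds.

* $\Gamma$ is a cycle. It is not of type $\tilde A$, so it has a heavy edge $\{s,t\}$. Let $t'$ be the other neighbour of $s$, and let $c=s\,t\cdots$ go round the cycle forever.
* $\Gamma$ is a path $x_0,x_1,\dots,x_{N-1}$ whose heavy edges are exactly the two end edges. It is not of type $\tilde C$, so we may assume $m(x_0,x_1)\ge5$. Take $\{t,t'\}=\{x_0,x_2\}$, and let $c=x_1x_0x_1x_2\cdots$ go back and forth forever.

In both cases $tc$ and $t'c$ are rigid. ∎

**Examples.** For $A_N$ and $B_N$, Theorem E gives $\binom N2-1$ and $\binom N2$. For the graphs $E_{q,r}$, $F_N$ and $H_N$ of [GX2] it gives $\binom{N+1}2-1$. These agree with the numbers of stubs found there. For the simply laced star with five leaves, which is neither affine nor **a**(2)-finite, $W_2$ is a single two-sided cell made of 50 right cells.
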